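# Exact Spectral Data for (2,2) Berry Connections, Brane Amplitudes & the Conformal Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Zhang argued that the brane amplitudes of a 2d $\mathcal N=(2,2)$ gauged linear sigma model (GLSM) obey a matrix difference equation, whose matrix they could compute only in a limit. We determine it at every radius and every twistor parameter, for abelian GLSMs with compact toric Fano target of any dimension. Working in the mirror quantum mechanics, we construct a frame of ground states that generates Mochizuki's difference module, and we find its parabolic weights. In this frame the brane amplitudes equal hemisphere partition functions with shifted arguments, and no limit is needed. In the usual topological gauge we prove the expected conformal limit, with a rate, for insertions below an explicit threshold. The $\mathbb{CP}^1$ model shows that the expected formula can fail at the threshold.

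## 1. Introduction

The ground states of a $(2,2)$ theory on a circle form a bundle over the space of twisted masses $m$ and flavor holonomies $t$. Its Berry connection is a periodic monopole [4, 6]. Mochizuki [5] encodes such a monopole in a parabolic difference module, one for each twistor parameter $\lambda$. Ferrari and Zhang [1, 2] used these modules to argue that brane amplitudes satisfy a difference equation with some matrix $G$.

Two points remained open. For $\lambda\neq0$, the matrix $G$ refers to a frame that was not constructed. The relation to hemisphere partition functions rested on the expected behavior of the conformal limit [4, 9], in which $\lambda$ and the circle length $L$ tend to zero together. The sequel [3] rederives the hemisphere equations, but does not treat finite $\lambda$.

We address both points for compact toric Fano targets $X$, with flavor torus of any rank $n$. Put

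$$
\epsilon=\frac{\lambda}{L},\qquad \hbar=\frac{\epsilon}{1+|\lambda|^2},\qquad z=\frac{m-\epsilon t-\lambda^2\bar m}{1+|\lambda|^2},\tag{1.1}
$$

and let $\widetilde G(m,\epsilon)$ be the matrix of the hemisphere difference equation. We prove the following.

1. For all $\lambda$ and $L$, the difference module of the Berry connection has an explicit basis in which $G=\widetilde G(z,\hbar)$. For smooth $X$ and a generic flavor circle, the parabolic weight $k-n/2$ has multiplicity $b_{2k}(X)$ (Theorem 1).
2. In that basis, brane amplitudes are exactly the hemisphere partition functions at $(z,\hbar)$ (Theorem 2).
3. In topological gauge, the conformal limit holds at every holonomy for insertions whose degree is less than one above the lowest (Theorem 3). For higher insertions we prove no general convergence statement, and we give a counterexample to the expected formula.

Following [4], we define the Berry connection through the quantum mechanics of the Hori–Vafa mirror [7, 8]. The mirror dictionary is our only physical input. All results are theorems about this quantum mechanics.

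Several ingredients are known. The Hodge theory of Landau–Ginzburg models without twisted masses is developed in [10–12], and their $tt^*$ geometry is constructed by twistor methods in [13, 14]. The rescaling by $1+|\lambda|^2$, and the comparison of harmonic forms with algebraic cohomology at fixed parameters, are familiar from the latter works. The matrices $\widetilde G$ are mirror to the shift operators of equivariant quantum cohomology [15, 16]. For $n=1$ our bundle is a Nahm transform in the sense of [6] (see [19] for recent results in charge two), and a link with the Mellin transform is anticipated in [5]. The conformal limit for the Hitchin section on a compact curve was proved in [18].

What we add is control of the ground states as $m\to\infty$ and as $L\to0$. This is needed because Mochizuki's module is defined by a growth condition: without one, holomorphic changes of frame leave $G$ largely arbitrary.

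## 2. Set-up

Let $v_1,\dots,v_r\in\mathbb Z^n$ be the vertices of a simplicial polytope $\Delta$ with $0$ in its interior. They define an abelian GLSM with $r$ chirals and flavor torus $U(1)^n$, whose Higgs branch $X$ is a toric Fano orbifold. The mirror has target $\mathbb C^n/2\pi i\mathbb Z^n$, coordinates $Y=x+i\vartheta$, and superpotential

$$
W=\sum_i q_i\,y^{v_i},\qquad y^b=e^{b\cdot Y},\qquad q_i\in\mathbb C^*.
$$

States are $L^2$ forms for the measure $dx\,d\vartheta$, with $dY_j,d\bar Y_j$ orthonormal. For $(t,m)\in\mathbb R^n\times\mathbb C^n$ set

$$
\nabla=d-i\,t\cdot d\vartheta,\qquad \Theta=L(dW+m\cdot dY),\qquad \Omega=dY_1\wedge\dots\wedge dY_n .
$$

The supercharges are

$$
Q_\lambda=\Big(\bar\partial+\tfrac12t\cdot d\bar Y+\Theta\Big)+\lambda\Big(\partial-\tfrac12t\cdot dY+\bar\Theta\Big),
$$

where one-forms act by exterior product. Write $\zeta_j=dY_j\wedge$ and $\bar\zeta_j=d\bar Y_j\wedge$. Since $\Theta$ is closed and holomorphic, the canonical anticommutation relations give

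$$
Q_\lambda^2=0,\qquad \{Q_\lambda,Q_\lambda^\dagger\}=(1+|\lambda|^2)H,\qquad H=\tfrac14\nabla^\dagger\nabla+|\Theta|^2+U .\tag{2.1}
$$

Here $\nabla^\dagger\nabla=-\sum_j\big(\partial_{x_j}^2+(\partial_{\vartheta_j}-it_j)^2\big)$ and $U=L\sum_{j,k}\partial_j\partial_kW\,\zeta_j\bar\zeta_k^\dagger+\text{h.c.}$

Let $E=\ker H$, with orthogonal projection $P$. Neither depends on $\lambda$. For $k\in\mathbb Z^n$, multiplication by $e^{ik\cdot\vartheta}$ identifies $E_{t-k,m}$ with $E_{t,m}$, so $E$ descends to $(S^1\times\mathbb R^2)^n$.

### 2.1 Mini-complex coordinates

Put $t_1=t+2L\,\mathrm{Re}(\lambda\bar m)$, so that $z=m-\hbar t_1$. With $w=-2iLm$, the coordinates of [1, 5] are $t_1$ and $\beta_1=-2iRz$, where $R=(1+|\lambda|^2)L$. Define

$$
u_\lambda=\exp\Big(L(\bar\lambda W-\lambda\bar W)-(t+2\lambda L\bar m)\cdot x\Big).
$$

The first term in the exponent is imaginary, so $|u_\lambda|=e^{-t_1\cdot x}$. Using $dx=\frac12(dY+d\bar Y)$, we find

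$$
u_\lambda^{-1}Q_\lambda u_\lambda=\bar\partial+R\,\delta,\qquad \delta=\hbar\,\partial+dW+z\cdot dY .\tag{2.2}
$$

### 2.2 Hemisphere partition functions

The *degree* of $v\in\mathbb R^n$ is $\nu(v)=\min\{s\ge0: v\in s\Delta\}$. We label facets by their sets $I$ of vertices. A *wall* is a linear hyperplane spanned by $n-1$ vertices of a facet. Call $\tau\in\mathbb R^n$ *regular* if $\mathbb Z^n+\tau$ meets no wall. For regular $\tau$ put

$$
B(\tau)=\Big\{b\in\mathbb Z^n:\ b+\tau=\sum_{i\in I}s_iv_i\ \text{ for some facet } I,\ \ 0<s_i<1\Big\}.
$$

Each facet contributes $|\det(v_i)_{i\in I}|$ points, so $B(\tau)$ has $N=n!\operatorname{Vol}\Delta$ elements. It is constant on the chambers of regular $\tau$. The map $b\mapsto b^*=\sum_{i\in I}v_i-b$ is a bijection $B(\tau)\to B(-\tau)$, and

$$
\nu(b+t)+\nu(b^*-t)=n\tag{2.3}
$$

for all $t$ in the closure of the chamber of $\tau$.

The next lemma is a form of Kouchnirenko's theorem [20]. A generic shift, as in [21], gives a short proof.

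**Lemma 1.** *On Laurent polynomial forms, $\delta$ has cohomology only in degree $n$, with basis $y^b\Omega$, $b\in B(\tau)$. This holds over $\mathbb C[z,\hbar]$ and at every value of $(z,\hbar)$.*

*Proof.* Give $y^a\,dY_J$ the weight $\nu(a+\tau)-|J|$. The terms $\hbar\partial$ and $z\cdot dY$ lower it by one.

Suppose $a+\tau$ lies in the open cone over $I$. The function $\nu$ is the maximum of the linear functions equal to $1$ on the facets, and only that of $I$ attains the maximum at $a+\tau$. Hence $\nu(a+\tau+v_i)\le\nu(a+\tau)+1$, with equality exactly when $i\in I$.

Also, $a$ is uniquely $b+\sum_{i\in I}k_iv_i$, with $b\in B(\tau)$ belonging to $I$ and $k_i\in\mathbb Z_{\ge0}$. The weight-preserving part of $\delta$ is therefore a sum, over $b\in B(\tau)$, of Koszul complexes on $y^b\,\mathbb C[y^{v_i}:i\in I]$ with differential $\sum_{i\in I}q_iy^{v_i}\,v_i\cdot dY$. Each has cohomology spanned by $y^b\Omega$. The weights are discrete and bounded below, so induction on the weight proves the claim for $\delta$. ∎

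Fix a small regular $\tau_0$ whose chamber has $0$ in its closure, and put $B=B(\tau_0)$. Lemma 1 defines polynomial matrices by

$$
y^{k+a}\Omega\equiv\sum_{b\in B}\widetilde G_k(z,\hbar)_a{}^b\,y^b\Omega \pmod{\operatorname{im}\delta},\qquad k\in\mathbb Z^n,\ a\in B.\tag{2.4}
$$

For $\hbar\ne0$, a *brane* is a locally finite, piecewise smooth $n$-cycle $\Gamma\subset\mathbb C^n$ on which $e^{K|Y|+s\,\mathrm{Re}(W/\hbar)}$ is integrable for all $K,s>0$. This depends only on the phase of $\hbar$. An example is $\mathbb R^n$ when all $\mathrm{Re}(q_i/\hbar)<0$. In mirror form [9, 17], the hemisphere partition function is

$$
\mathcal Z_\Gamma[\mathcal O](z,\hbar)=\int_\Gamma e^{(W+z\cdot Y)/\hbar}\,\mathcal O\,\Omega .
$$

The shift $z\mapsto z+\hbar k$ inserts $y^k$. Thus $\widetilde G_k$ is the matrix of the hemisphere difference equation.

## 3. Berry Connections & Asymptotics

### 3.1 Ground states

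Set

$$
\rho=\sum_ie^{v_i\cdot x},\qquad \kappa=1+L|m|,\qquad \chi=1+\frac{L\rho}{\kappa},\qquad \Lambda=2+|m|+\frac1L .
$$

Then $e^{c|x|}\le\rho\le\Lambda\chi$ and $e^{v\cdot x}\le\rho^{\nu(v)}$. In Lemma 2, the positive constants $c,C$ are independent of $t$, $m$ and $L$, provided $L$ is bounded above.

Let $\mathcal S$ be the smooth forms whose derivatives of all orders decay faster than every power of $\rho$. Let $\mathcal M$ be the smooth forms with each derivative bounded by some power of $\rho$. Multiplication by $u_\lambda^{\pm1}$ preserves both spaces. We write $H^{-1}$ for the Green operator, which vanishes on $E$.

**Lemma 2.**

(a) *$H$ has discrete spectrum, and $\|\chi^k\psi\|\le C_k\|\psi\|$ for $\psi\in E$ and $k\geq0$.*

(b) *$P$ identifies the $Q_\lambda$-cohomology of both $\mathcal S$ and $\mathcal M$ with $E$.*

(c) *If $|\alpha|\le\rho^{s}\chi^j$ with $s,j\ge0$, then $\|P\alpha\|\le C_{s,j}\,\Lambda^{s}(\log\Lambda)^{n/2}$.*

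*Proof.* (a) Let $h(x)=\max_i v_i\cdot x$. By compactness of the unit sphere there is $c_0>0$ such that, for each $x\neq0$, the vertices with $v_i\cdot x>(1-c_0)h(x)$ lie in one facet. These vertices are linearly independent. Hence $|dW|\ge ce^h-Ce^{(1-c_0)h}$, and so $|dW|\ge c\rho-C$. Since $|U|\le CL\rho$, we get

$$
|\Theta|^2+U\ge\kappa^2(c\chi^2-C).
$$

Thus $H$ is essentially self-adjoint with compact resolvent. For bounded real Lipschitz $f$ we have Agmon's identity

$$
\tfrac14\|\nabla(f\psi)\|^2+\big\langle(|\Theta|^2+U)f\psi,f\psi\big\rangle=\mathrm{Re}\langle fH\psi,f\psi\rangle+\tfrac14\big\||df|\,\psi\big\|^2 ,\tag{3.1}
$$

with gradients taken in the coordinates $(x,\vartheta)$. Take $f=\min(\chi^k,A)$. Then $|df|\le C_kf$ and $C_kf^2\le\frac c2\chi^2f^2+C_k'$. Letting $A\to\infty$ gives

$$
\|\chi^{k+1}\psi\|\le C_k\big(\|\psi\|+\|\chi^kH\psi\|\big).\tag{3.2}
$$

(b) By (3.2), $P$ and $H^{-1}$ are bounded for the norms $\|\chi^k\cdot\|$. By transposition they are bounded for $\|\chi^{-k}\cdot\|$. Elliptic estimates on unit balls have constants polynomial in $\rho$, so both operators preserve $\mathcal S$ and $\mathcal M$. On either space, (2.1) gives the homotopy

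$$
1-P=\{Q_\lambda,\ (1+|\lambda|^2)^{-1}Q_\lambda^\dagger H^{-1}\}.\tag{3.3}
$$

(c) Pairing with unit vectors of $E$ and using (a), we have $\|P\alpha\|\le C\|\chi^{-s-j-1}\alpha\|\le C\Lambda^s\|\chi^{-1}\|$. Finally, $\chi\ge\max(1,e^{c|x|}/\Lambda)$ gives $\|\chi^{-1}\|^2\le C(\log\Lambda)^n$. ∎

For a Laurent polynomial $\mathcal O$, define the ground state

$$
|\mathcal O\rangle_\lambda=P(u_\lambda\,\mathcal O\,\Omega).
$$

At $\lambda=0$ these are the chiral ring states of topological gauge.

**Proposition 3.** *The map $\mathcal O\Omega\mapsto|\mathcal O\rangle_\lambda$ is an isomorphism from the cohomology of $\delta$ at $(z,\hbar)$ onto $E$. In particular, $E$ has rank $N$ and consists of $n$-forms.*

*Proof.* By (2.2) and Lemma 2(b), $E$ is the cohomology of the double complex $(\mathcal M,\bar\partial,R\delta)$. Holomorphic forms in $\mathcal M$ are Laurent polynomial forms, by Cauchy's estimates. It remains to show that $\bar\partial$ is exact on $\mathcal M$ in positive antiholomorphic degree.

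Let $\alpha$ be a $\bar\partial$-closed form of such degree. The weight $\varphi=K\sum_j(1+x_j^2)^{1/2}$ has complex Hessian at least $c(1+|x|)^{-3}$. The target is complete, with flat trivial cotangent bundle. Hörmander's estimate [22] therefore gives $\gamma$ with

$$
\bar\partial\gamma=\alpha,\qquad \int|\gamma|^2e^{-\varphi}\le C\int(1+|x|)^3|\alpha|^2e^{-\varphi}.
$$

The right side is finite for large $K$. The solution of minimal norm is also killed by the weighted adjoint of $\bar\partial$. It thus solves an elliptic system whose coefficients are bounded with all their derivatives. Interior estimates give $\gamma\in\mathcal M$. ∎

Since the rank is constant, $P$ and $H^{-1}$ are locally given by contour integrals of the resolvent. The resolvent obeys the same weighted estimates, and the parameter derivatives of $H$ have coefficients in $\mathcal M$. So $P$ and $H^{-1}$ depend smoothly on $(t,m)$ in all the weighted spaces above.

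### 3.2 $tt^*$ geometry & duality

The Berry connection is $D=P\,d$, with $d$ taken in the parameters. The Higgs fields are $\phi_j=i\Phi_j$, where $\Phi_j=Px_jP$. The Lax operators are

$$
\mathcal L_j=D_{t_j}+\Phi_j+\epsilon D_{m_j},\qquad \bar{\mathcal L}_j=D_{\bar m_j}-\lambda L\,(D_{t_j}-\Phi_j).
$$

Up to constant factors these are the operators of [1]. We call a section *flat* if all of them annihilate it.

**Proposition 4.** *Each $|\mathcal O\rangle_\lambda$ is flat, and the Lax operators commute.*

*Proof.* The $2n$ vector fields $\partial_{t_j}+\epsilon\partial_{m_j}$ and $\partial_{\bar m_j}-\lambda L\partial_{t_j}$ annihilate $z$. Let $\mathsf v$ be one of them, and put $\mathsf X=u_\lambda\mathsf vu_\lambda^{-1}$. Differentiating $u_\lambda$ shows that $P\mathsf X$ is the corresponding Lax operator.

By (2.2), $\mathsf X$ commutes with $Q_\lambda$, and it kills $u_\lambda\mathcal O\Omega$. By (3.3), $|\mathcal O\rangle_\lambda=u_\lambda\mathcal O\Omega+Q_\lambda\gamma$ with $\gamma\in\mathcal M$. Hence $P\mathsf X|\mathcal O\rangle_\lambda=PQ_\lambda\mathsf X\gamma=0$. A commutator of Lax operators is then an endomorphism that kills a frame, so it vanishes. ∎

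For $n=1$, expanding $[\mathcal L,\bar{\mathcal L}]=0$ in $\lambda$ gives the Bogomolny equations

$$
[D_{\bar w},D_t-i\phi]=[D_w,D_t+i\phi]=0,\qquad 2[D_w,D_{\bar w}]=i[D_t,\phi].
$$

Lemma 2 gives only upper bounds. Lower bounds will come from the dual theory $(-W,-m,-t)$, whose objects we mark with $\vee$. Note that $u_\lambda^\vee=u_\lambda^{-1}$. Put $(\psi,\psi')=\int\psi\wedge\psi'$, so that $|(\psi,\psi')|\le C\|\psi\|\|\psi'\|$.

**Lemma 5.**

(a) *The pairing of $E$ with $E^\vee$ is perfect.*

(b) *If $\psi$ is flat, then $(\psi,|\mathcal O\rangle^\vee_\lambda)$ is an entire function of $z$ alone.*

(c) *We have $\eta_{ab}:=(|y^a\rangle_\lambda,|y^b\rangle_\lambda^\vee)=R^{-n}\eta^0_{ab}(z,\hbar)$, where $\eta^0$ is continuous and depends on $(t,m,\lambda,L)$ only through $(z,\hbar)$.*

*Proof.* Stokes' theorem gives $(Q_\lambda\alpha,\alpha')=\pm(\alpha,Q_\lambda^\vee\alpha')$ if one form is in $\mathcal S$ and the other in $\mathcal M$. So the pairing descends to cohomology.

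(a) For $\psi\in E$, define $\star\psi\in\mathcal S$ by $(\alpha,\star\psi)=\langle\alpha,\psi\rangle$. It is $Q^\vee_\lambda$-closed because $Q_\lambda^\dagger\psi=0$. Hence $(\psi,P^\vee\!\star\psi)=\|\psi\|^2$. Both spaces have dimension $N$.

(b) With $\mathsf v,\mathsf X$ as above, $\mathsf v\,(\psi,u_\lambda^{-1}\mathcal O\Omega)=(\mathsf X\psi,u_\lambda^{-1}\mathcal O\Omega)$. The form $\mathsf X\psi\in\mathcal S$ is closed with zero projection, so it is exact and this derivative vanishes. In the coordinates $(t_1,z)$, the fields $\mathsf v$ have the same span as $\partial_{t_1}$ and $\partial_{\bar z}$.

(c) We have $\eta_{ab}=\int\alpha\wedge y^b\Omega$ for any $\alpha\in\mathcal S$ that is $(\bar\partial+R\delta)$-cohomologous to $y^a\Omega$. Multiplying $(p,q)$-forms by $R^{p-n}$ conjugates $\bar\partial+\delta$ into $\bar\partial+R\delta$ and fixes $y^a\Omega$. Only the $(0,n)$ part of $\alpha$ contributes to the integral, which gives the factor $R^{-n}$.

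For continuity on $|\hbar|\le A$, fix $L<1/(2A)$. Then $\hbar$ determines $\lambda$ continuously in the unit disc, and we may evaluate $\eta$ at $t_1=0$, $m=z$. ∎

### 3.3 Asymptotics

Call $\xi\in\mathbb Z^n$ *generic* if it lies on no wall. This says that the flavor circle generated by $\xi$ has isolated fixed points on $X$. Restricting to $(t,m)=(t'\xi,m'\xi)$ gives a smooth monopole on $S^1\times\mathbb R^2$, with Higgs field $\phi=\sum_j\xi_j\phi_j$.

**Proposition 6.** *Fix $L$, $\lambda$ and a generic $\xi$. As $|m|\to\infty$, uniformly in $t$,*

$$
|\phi|=O(\log|m|),\qquad |F(D)|=O(|m|^{-1}).
$$

*So the monopole is of generalized Cherkis–Kapustin (GCK) type. Moreover, on $t_1=0$,*

$$
\big\||y^b\rangle_\lambda\big\|\le C|m|^{\nu(b)-n/2}.\tag{3.4}
$$

*Proof.* The bound on $\phi$ follows from $|x|\le C(\log\Lambda+\chi)$ and Lemma 2(a).

*Vacua.* By Lemma 1 at $\hbar=0$, $\Theta$ has at most $N$ zeros. Let $\mathsf r(Y)$ be the distance to the nearest zero, truncated at $1$. We claim that for large $|m|$ the zeros are uniformly separated, that $\rho$ and all singular values of the Hessian of $W$ are comparable to $|m|$ at each zero, and that

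$$
|\Theta|\ge c\,(|m|+\rho)\,\mathsf r .\tag{3.5}
$$

If any claim failed, it would fail along a sequence of points $Y^{(l)}$ with $|m|\to\infty$ and $|\Theta|=o(|m|+\rho)$. Since $c\rho-C\le|dW|\le C\rho$, we have $\rho\asymp|m|$ along it. Pass to a subsequence on which $q_iy^{v_i}/m'\to g_i$. The indices with $g_i\neq0$ lie in one facet $I$, and $\sum g_iv_i=-\xi$. Genericity forces $g_i\ne0$ for every $i\in I$. Locally uniformly in $Y$,

$$
\frac{\Theta(Y^{(l)}+Y)}{Lm'}\longrightarrow\sum_{i\in I}g_i\,(e^{v_i\cdot Y}-1)\,v_i\cdot dY .
$$

The limit vanishes at $0$, with invertible Jacobian $\sum_{i\in I} g_iv_iv_i^{T}$. On a fixed ball, the left side is therefore eventually uniformly bi-Lipschitz with exactly one zero. All the claims then hold along the subsequence, a contradiction.

*Gap.* We show that $H\ge c|m|$ on forms of degree other than $n$, by the localization method of [23]. Take a quadratic partition of unity at scale $A|m|^{-1/2}$ around the zeros. By (3.1), localizing costs at most $C|m|/A^2$. Where $\mathsf r\geq A|m|^{-1/2}$, (3.5) gives $|\Theta|^2+U\ge|m|$ once $A$ is large.

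On each ball of radius $2A|m|^{-1/2}$, gauge away $t$ and replace $W+m\cdot Y$ by its quadratic Taylor polynomial. This changes $H$ by $O_A(|m|^{1/2})$. After a unitary change of coordinates, the model has $\Theta=\sum\mu_jY_j\,dY_j$ with $\mu_j\ge c|m|$.

In each variable, $-\partial_Y\partial_{\bar Y}+\mu_j^2|Y|^2\ge\mu_j$. The fermionic term is $0$ in degrees $0$ and $2$, and has eigenvalues $\pm\mu_j$ in degree $1$. So the model is at least $\min_j\mu_j$ outside total degree $n$. Choosing $A$ large, and then $|m|$ large, proves the bound. By supersymmetry, it also holds for the nonzero spectrum in degree $n$.

*Curvature.* Differentiate $Q_0\psi=Q_0^\dagger\psi=0$ along a parameter. The derivative of $Q_0$ is a constant matrix, so $\langle H\dot\psi,\dot\psi\rangle\le C\|\psi\|^2$. Hence $\|(1-P)\dot\psi\|^2\le C\|\psi\|^2/|m|$. This bounds $F(D)=P\,dP\wedge dP\,P$.

*Norms.* Put $\omega=(1+|m|\mathsf r^2)^{1/2}\chi$, so that $|d\log\omega|^2\le C|m|$. We have $|m|\chi\asymp|m|+\rho$, and $\chi$ is bounded where $\mathsf r<1$. Thus (3.5) gives $|\Theta|^2+U\ge|m|(c\omega^2-C)$.

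The proof of Lemma 2(a) now gives $\|\omega^k\psi\|\le C_k\|\psi\|$ on $E$. Also $\int\omega^{-2n-2}\le C|m|^{-n}$: each zero contributes $O(|m|^{-n})$, and the region $\mathsf r=1$ contributes $O(|m|^{-n-1}\log^n|m|)$. On $t_1=0$ we have $|u_\lambda y^b|\le C(|m|\omega)^{\nu(b)}$, so (3.4) follows as in Lemma 2(c). ∎

## 4. Spectral Data & Difference Modules

### 4.1 The difference module at every $\lambda$

Let $V^\lambda$ be the $\mathbb C[z]$-module of flat sections over $\mathbb R^n\times\mathbb C^n$ whose norm grows at most polynomially on $t_1=0$. Periodicity gives operators on flat sections,

$$
(\hat p_k\psi)(t,m)=e^{ik\cdot\vartheta}\,\psi(t-k,m),\qquad \hat p_k\,f(z)=f(z+\hbar k)\,\hat p_k .
$$

For a flavor circle, the same definitions give the lattice in Mochizuki's difference module and the inverse of his difference operator. Our monopoles are smooth, so the only remaining parabolic datum is the filtration by order of growth at infinity.

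**Theorem 1.** *Let $\lambda\in\mathbb C$ and $L>0$.*

(a) *$V^\lambda$ is free with basis $|y^b\rangle_\lambda$, $b\in B$, and*

$$
\hat p_k\,|y^a\rangle_\lambda=\sum_{b\in B}\widetilde G_k(z,\hbar)_a{}^b\,|y^b\rangle_\lambda .\tag{4.1}
$$

(b) *The same holds for the restriction to a generic circle $\xi$, with $k=\xi$. There, on $t_1=0$ and for large $|z|$,*

$$
\Big\|\sum_{b\in B}f_b\,|y^b\rangle_\lambda\Big\|\asymp\max_{b\in B}|f_b|\,|z|^{\nu(b)-n/2}\tag{4.2}
$$

*uniformly in $f\in\mathbb C^B$.*

*Proof.* (a) On $t_1=0$ we have $|u_\lambda|=1$ and $z=m$. By Lemma 2(c), the states $|y^a\rangle_\lambda$ and $|y^b\rangle^\vee_\lambda$ grow at most polynomially there.

Consider the matrix $\eta_{ab^*}$ with $a,b\in B$. It is entire by Lemma 5(b), hence polynomial. It is invertible at every point, by Proposition 3 and Lemma 5(a). So $\det\eta$ is a nonzero constant, and $\eta^{-1}$ is polynomial.

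For $\psi\in V^\lambda$, the pairings with $|y^{b^*}\rangle_\lambda^\vee$ are likewise polynomial. Applying $\eta^{-1}$ shows that $\psi$ has polynomial coefficients in our frame.

Finally, $e^{ik\cdot\vartheta}u_\lambda(t-k,m)=y^ku_\lambda(t,m)$. Thus $\hat p_k|y^a\rangle_\lambda=|y^{k+a}\rangle_\lambda$, and (4.1) follows from (2.4).

(b) The same argument applies on the line spanned by $\xi$. By (3.4), the vectors

$$
e_b=|z|^{n/2-\nu(b)}\,|y^b\rangle_\lambda,\qquad e^\vee_b=|z|^{n/2-\nu(b^*)}\,|y^{b^*}\rangle^\vee_\lambda
$$

are bounded. By (2.3) at $t=0$, their pairing matrix has determinant $\det\eta$, a nonzero constant. Its inverse is therefore bounded. So the coefficients of any $\psi$ in the frame $e_b$ are bounded by $C\|\psi\|$. This proves (4.2). ∎

The parabolic weights are thus $\nu(b)-n/2$. If $X$ is smooth, each facet contributes one $b$, and $\nu(b)$ counts the negative coordinates of $\tau_0$ in the basis $(v_i)_{i\in I}$. These counts are the dimensions of the Białynicki-Birula cells. So the weight $k-n/2$ occurs $b_{2k}(X)$ times.

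Mochizuki's theorem [5, Theorem 1.9] states that taking the parabolic difference module is a bijection, on isomorphism classes, from GCK monopoles to polystable parabolic difference modules of degree zero. Combining it with Proposition 6 and Theorem 1 gives the following.

**Corollary.** *For generic $\xi$ and every $\lambda$, the module (4.1) with the filtration (4.2) is polystable of degree zero. The Berry connection is the unique GCK monopole with these data.*

By Theorem 1, any other basis of $V^\lambda$ differs from ours by an element of $GL_N(\mathbb C[z])$. As $\lambda\to0$, our matrix tends to $\widetilde G_\xi(m,0)$, whose characteristic polynomial defines the Cherkis–Kapustin curve.

### 4.2 Brane amplitudes

For $\lambda\ne0$, the amplitude of a ground state $\psi$ on a brane $\Gamma$ is the period [4, 9]

$$
\Pi_\Gamma\,\psi=\int_\Gamma e^{S}\sum_p\lambda^{n-p}\,\psi^{p,n-p},
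$$

where

$$
S=\frac L\lambda(W+m\cdot Y)+\lambda L\,\overline{(W+m\cdot Y)}-i\,t\cdot\vartheta .
$$

It is invariant under the identification of $E_{t-k,m}$ with $E_{t,m}$.

**Theorem 2.** *For every $\lambda\neq0$, $L>0$, $(t,m)$, brane $\Gamma$ and insertion $\mathcal O$,*

$$
\Pi_\Gamma|\mathcal O\rangle_\lambda=\mathcal Z_\Gamma[\mathcal O](z,\hbar).
$$

*In particular, the vector $\Pi=(\Pi_\Gamma|y^b\rangle_\lambda)_{b\in B}$ satisfies $\Pi(z+\hbar k)=\widetilde G_k(z,\hbar)\,\Pi(z)$.*

*Proof.* Multiplying $(p,q)$-forms by $e^S\lambda^{n-p}$ conjugates $Q_\lambda$ into $d$. Write $|\mathcal O\rangle_\lambda=u_\lambda\mathcal O\Omega+Q_\lambda\gamma$ with $\gamma\in\mathcal M$. The second term becomes an exact form. Since $|e^S|\le e^{C|Y|+\mathrm{Re}(W/\hbar)}$, both this form and its primitive are integrable on $\Gamma$. Stokes' theorem, with cutoffs of bounded gradient, shows that it contributes zero.

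For the first term, $\bar Y-2x=-Y$ gives $e^Su_\lambda=e^{(W+z\cdot Y)/\hbar}$. The difference equation follows from (2.4). ∎

#### 4.2.1 Example: $\mathbb{CP}^1$

Take $W=-\sqrt q\,(y+y^{-1})$ and $B=\{0,1\}$. The relations in cohomology are

$$
\sqrt q\,(y^{b+1}-y^{b-1})\equiv(z+b\hbar)\,y^b .\tag{4.3}
$$

For $\mathrm{Re}(\sqrt q/\lambda)>0$, the amplitudes of $\Gamma=\mathbb R$ at finite radius are Bessel functions:

$$
\Pi_{\mathbb R}|y^b\rangle_\lambda=2K_{\,b-t+Lm/\lambda-\lambda L\bar m}\!\left(\frac{2L(1+|\lambda|^2)\sqrt q}{\lambda}\right).
$$

The flavor circle of [1] is $\xi=2$, and the vector multiplet scalar is $\sigma=\frac12\sqrt q\,(y+y^{-1})$. Put $z=2\mu$. In the basis $(|1\rangle_\lambda,|\sigma\rangle_\lambda)$, the relations (4.3) give

$$
G=\begin{pmatrix}1+\mu(2\mu+\hbar)/q&(2\mu+\hbar)/q\\ (2\mu+\hbar)\big(1+\mu(\mu+\hbar)/q\big)&1+(\mu+\hbar)(2\mu+\hbar)/q\end{pmatrix}.
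$$

This has the form found in [1] by localization in the conformal limit. With the arguments (1.1), it is exact for all $\lambda$ and $L$. The parabolic weights are $\pm\frac12$.

### 4.3 The conformal limit

Fix $\epsilon\ne0$, $t$, $m$ and $\Gamma$, and let $L\to0$ with $\lambda=\epsilon L$. Then

$$
(z,\hbar)=(m-\epsilon t,\epsilon)+O(L^2),\qquad t_1=t+O(L^2).
$$

By Theorem 2, the amplitudes of all the states $|\mathcal O\rangle_\lambda$ converge, with error $O(L^2)$. The limit expected in [1, 4, 9] concerns instead the topological gauge states $|\mathcal O\rangle_0$. Put $\nu_{\min}(t)=\min_{k\in\mathbb Z^n}\nu(k-t)$.

**Theorem 3.** *For every $b\in\mathbb Z^n$,*

$$
\Pi_\Gamma|y^b\rangle_0=\mathcal Z_\Gamma[y^b](m-\epsilon t,\epsilon)+O\Big(L^{\,1+\nu_{\min}(t)-\nu(b-t)}\log^n(1/L)\Big).
$$

*The expected limit therefore holds whenever $\nu(b-t)<\nu_{\min}(t)+1$. In particular, every holonomy has a lift $t$ for which the amplitude without insertion converges with error $O(L\log^n(1/L))$.*

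*Proof.* Write $\ell=\log(1/L)$. Here $\kappa$ is bounded and $\Lambda\asymp1/L$.

The ratio $u_\lambda/u_0$ is the exponential of two terms. The first is imaginary, of size at most $2|\lambda|L|W|\le CL\chi$. The second has size at most $CL^2\log\rho\le CL\chi$, and its exponential is at most $\rho^{CL^2}\le C\chi$. Hence $|u_\lambda-u_0|\le CL\chi^2e^{-t\cdot x}$. Lemma 2(c) then bounds $\psi=|y^b\rangle_0-|y^b\rangle_\lambda$ by

$$
\|\psi\|\le CL^{1-\nu(b-t)}\,\ell^{n/2}.\tag{4.4}
$$

Choose a regular $\tau$ whose chamber has $t$ in its closure. For $a\in B(\tau)$, equation (2.3) gives $\nu(a+t)\le n-\nu_{\min}(t)$. Also $|u_\lambda^{-1}y^a|\le C\rho^{\nu(a+t)}\chi$. So the corresponding frame of $E^\vee$ satisfies

$$
\big\||y^a\rangle^\vee_\lambda\big\|\le CL^{\nu_{\min}(t)-n}\,\ell^{n/2}.\tag{4.5}
$$

Expand $\psi=\sum_{b'\in B}f_{b'}|y^{b'}\rangle_\lambda$ and pair with this frame. The point $(z,\hbar)$ stays in a compact set, so by Lemma 5 the inverse of the pairing matrix is $O(L^n)$. With (4.4) and (4.5), this gives

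$$
|f_{b'}|\le CL^{1+\nu_{\min}(t)-\nu(b-t)}\,\ell^n .
$$

By Theorem 2, $\Pi_\Gamma\psi=\sum_{b'}f_{b'}\mathcal Z_\Gamma[y^{b'}](z,\hbar)$, and these periods are bounded. Replacing $(z,\hbar)$ by its limit in $\Pi_\Gamma|y^b\rangle_\lambda$ costs $O(L^2)$, which is smaller than the stated error. ∎

#### 4.3.1 Example: operator mixing for $\mathbb{CP}^1$

Here $\nu(v)=|v|$. For $0<t<1$, both $b=0$ and $b=1$ lie below the threshold, so Theorem 3 gives the limit for a whole frame. This determines the limit for every insertion.

At $\lambda=0$, relation (4.3) gives $|y^{-1}\rangle_0=|y\rangle_0-m\,q^{-1/2}|1\rangle_0$. The limiting periods obey the same relation with $m-\epsilon t$ in place of $m$. Therefore

$$
\lim_{L\to0}\Pi_\Gamma|y^{-1}\rangle_0=\mathcal Z_\Gamma[y^{-1}]-\frac{\epsilon t}{\sqrt q}\,\mathcal Z_\Gamma[1],\qquad
\lim_{L\to0}\Pi_\Gamma|\sigma\rangle_0=\mathcal Z_\Gamma[\sigma]-\frac{\epsilon t}{2}\,\mathcal Z_\Gamma[1],
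$$

with all periods evaluated at $(m-\epsilon t,\epsilon)$.

For $0<t\le\frac12$, the insertion $y^{-1}$ has $\nu(-1-t)=\nu_{\min}(t)+1$. So the strict inequality in Theorem 3 cannot be relaxed. The second formula shows that, at nonzero holonomy, the limit expected in [1] needs a correction in which $\sigma$ mixes with the identity.

## 5. Further Research

The main question left open is the conformal limit in topological gauge above the threshold, for $n\ge2$. We conjecture that for regular $t$ it holds without mixing for all $b\in B(-t)$, as it does for $\mathbb{CP}^1$. A proof would seem to require tunnelling estimates between the vacua.

Non-compact targets produce Dirac singularities, and hence parabolic data at finite points, which Lemma 2 does not cover. Non-abelian GLSMs require an analogue of that lemma on their mirrors. In both cases it is natural to ask whether the substitution (1.1) still turns the hemisphere equations into the exact difference module.
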